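\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dive}{div}
\newcommand{\qed}{$\square$}

\title{The critical temperature of a Brownian vortex filament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the critical negative temperature of the Flandoli--Gubinelli
ensemble of a vortex filament, for every cross section of finite energy. It is
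given by the maximal ratio of energy to squared length among closed curves. At
the critical temperature itself the partition function can be finite or
infinite, and we exhibit a class of cross sections of each kind.
\end{abstract}

\section{Introduction}

In Chorin's statistical theory of turbulence \cite{Ch} a vortex filament is a
random curve, weighted by the Boltzmann factor of the kinetic energy of the
flow that it induces. The temperature is allowed to be negative. The weight
then favours large energies, and the first question is when it can be
normalized.

A continuum model was proposed by F.~Flandoli \cite{Fl}. The core of the
filament is a Brownian path on $[0,T]$, and its cross section is a measure
$\rho$ with finite Coulomb energy $A$. F.~Flandoli and M.~Gubinelli \cite{FG}
wrote the kinetic energy $H$ as a squared norm and studied the partition
function $Z_\beta=\E e^{-\beta H}$. They showed that it is finite for
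$\beta>-\gamma_*$, where $\gamma_*=1/(2AT)$, and infinite for
$\beta<-\gamma^*$, with a constant $\gamma^*\ge\pi^2\gamma_*$. The model has
since been extended to fractional Brownian cores \cite{FM,NRT,FGR}, and Gibbs
measures on Brownian currents have been studied in \cite{GL}. To our knowledge
the gap between $\gamma_*$ and $\gamma^*$ has not been narrowed.

In this paper we close the gap. Let $\Lambda$ be the supremum, over closed
rectifiable cores, of the energy divided by the square of the length. Under the
sole assumption $A<\infty$ we prove, for the Brownian motion and for the
Brownian bridge, that
\[
\lim_{r\to\infty}\frac1r\log\PP(H\ge r)=-\gamma_c,
\qquad \gamma_c=\frac1{2T\Lambda}
\]
(Theorem~\ref{th:exact}). Hence
\[
Z_\beta<\infty\quad\text{for }\beta>-\gamma_c,\qquad
Z_\beta=\infty\quad\text{for }\beta<-\gamma_c .
\]
One always has $\gamma_c\ge2\gamma_*$. The factor $2$ is optimal, and the ratio
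$\gamma_c/\gamma_*$ can be arbitrarily large.

We then turn to the point $\beta=-\gamma_c$. By analogy with Gaussian quadratic
forms one might expect the range of admissible $\beta$ to be always open. This
is false. If $|\hat\rho(k)|$ is of order $|k|^{-s}$ at infinity, with
$1/2<s<1$, then
\[
Z_{-\gamma_c}<\infty\qquad\text{for every }T
\]
(Theorem~\ref{th:finite}). The range is not always closed either: for smooth
needle-shaped cross sections and small $T$, the Brownian motion has
$Z_{-\gamma_c}=\infty$ (Theorem~\ref{th:infinite}). For an arbitrary $\rho$ we
do not decide which of the two cases occurs.

The estimate of \cite{FG} treats each Fourier mode separately. Here we use the
fact that all the modes are produced by one path, whose cheapest way to
acquire a large energy is to wind many times around an efficient loop. Large
deviations of Brownian currents are known in a different regime, that of long
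times on a compact manifold \cite{Man,KKT}. The linear version of our
variational problem is the isoflux problem of \cite{RSS}, and its value is a
critical value in the sense of Aubry--Mather theory, whose relation to small
noise diffusions is studied in \cite{An}. From that theory we borrow
subsolutions \cite{FS} and the idea of surgery on almost crossing
minimizers~\cite{Mat}.

Section~\ref{sec:fil} introduces $\Lambda$, Section~\ref{sec:exp} identifies
$\gamma_c$, and Section~\ref{sec:crit} treats the critical point. We end with
comments on several filaments and on what remains open.

\section{The vortex filaments}\label{sec:fil}

\subsection{Brownian cores}

We recall the setting of \cite{FG}. The cross section is a nonzero finite
positive measure $\rho$ on $\R^3$. We put
\[
d\nu(k)\equiv\frac12\frac{|\hat\rho(k)|^2}{|k|^2}\frac{dk}{(2\pi)^3},\qquad
A\equiv\nu(\R^3)=\frac1{8\pi}\iint\frac{\rho(dy)\rho(dz)}{|y-z|},
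\]
and \emph{we assume throughout that $A<\infty$}. Let $\cH$ be
$L^2(\nu;\mathbb{C}^3)$, regarded as a real Hilbert space. Its norm is
$\|\cdot\|$, while $|\cdot|$ is the Euclidean norm. Let $p_k$ be the projection
orthogonal to $k$, and define $\sigma(x):\R^3\to\cH$ by
$(\sigma(x)v)(k)=e^{ik\cdot x}p_kv$. In operator norm,
\[
\|\sigma(x)\|\le\sqrt A,\qquad \|\sigma(x)-\sigma(y)\|\le\omega(|x-y|),\qquad
\omega(r)^2\equiv\int\min(4,r^2|k|^2)\,d\nu ,
\]
and $\omega(r)\to0$ as $r\to0$. The Hilbert--Schmidt norms obey the same bounds
multiplied by $\sqrt2$.

A Brownian semimartingale is a process $X_t=W_t+\int_0^tb_{t'}dt'$,
$t\in[0,T]$, where $W$ is a 3-D Brownian motion, $b$ is progressively
measurable and $V\equiv\int_0^T|b_t|dt<\infty$ a.s. The Brownian bridge from
$0$ to $0$ is an example, with $\E V<\infty$. The energy and the partition
function are
\[
H\equiv\|U\|^2,\qquad U=U(X)\equiv\int_0^T\sigma(X_t)\,dX_t,\qquad
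Z_\beta\equiv\E e^{-\beta H}.
\]
Since $p_kk=0$, the It\^o and Stratonovich versions of $U$ coincide. The Gibbs
measure is $d\mu_\beta=Z_\beta^{-1}e^{-\beta H}d\PP$. We shall use the
inequality
\begin{equation}\label{eq:mart}
\PP\Big(\Big\|\int_0^t\Sigma\,dW\Big\|\ge x\Big)\le2e^{-x^2/(2at)}
\qquad\text{if }\|\Sigma\|_{HS}^2\le a
\end{equation}
for $\cH$-valued stochastic integrals (see \cite{Pin}). It holds because
$e^{-\lambda^2at/2}\cosh(\lambda\|\int_0^t\Sigma\,dW\|)$ is a supermartingale
by It\^o's formula.

\subsection{Rectifiable cores}

By a \emph{curve} we mean an absolutely continuous path $c$ on a compact
interval. Its length is $\ell(c)$, and $U(c)\equiv\int\sigma(c_t)\dot c_t\,dt$.
The norm of $U(c)$ is invariant under translations of $c$.

\begin{definition}
The \emph{loop constant} of $\rho$ is
\[
\Lambda\equiv\sup\Big\{\frac{\|U(c)\|^2}{\ell(c)^2}\;:\;c\text{ a closed curve},
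\ \ell(c)>0\Big\}.
\]
\end{definition}

We have $0<\Lambda\le A$, because $\hat\rho\ne0$ near the origin. For $h\in\cH$
let $\varphi_h(x)\equiv\sigma(x)^*h$. This is a divergence free vector field,
bounded by $\sqrt A\|h\|$ and with modulus of continuity $\|h\|\omega$, and
$\langle h,U(c)\rangle=\int_c\varphi_h\cdot dx$. If $c$ is closed then
$\int e^{ik\cdot c_t}\dot c_t\,dt$ is orthogonal to $k$, so that
\begin{equation}\label{eq:g}
\varphi_{U(c)}(x)=\int g(x-c_t)\,\dot c_t\,dt,\qquad
\|U(c)\|^2=\iint g(c_t-c_{t'})\,\dot c_t\cdot\dot c_{t'}\,dt\,dt',
\end{equation}
where
\[
g(x)\equiv\int e^{ik\cdot x}d\nu(k)
=\frac1{8\pi}\iint\frac{\rho(dy)\rho(dz)}{|x+y-z|}\in[0,A].
\]

The first lemma says that open curves can beat closed ones only by an additive
constant.

\begin{lemma}\label{lem:open}
(i) For every $\eps>0$ there are $N$ and $R$ such that, for every unit vector
$h$, the set $\{|\varphi_h|\ge\eps\}$ is covered by $N$ closed balls of
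radius~$R$.

(ii) There is $\ell_*<\infty$ such that
$\|U(c)\|\le\sqrt\Lambda\,(\ell(c)+\ell_*)$ for every curve~$c$.
\end{lemma}

PROOF. (i) By the Riemann--Lebesgue lemma there is $R$ such that the matrix
$\sigma(x)^*\sigma(y)$ has norm at most $\eps^2/2$ for $|x-y|\ge R$. Let
$x_1,\dots,x_n$ be $R$-separated points of the set, and let $v_i$ be the
direction of $\varphi_h(x_i)$. Then
\[
n^2\eps^2\le\Big\|\sum_i\sigma(x_i)v_i\Big\|^2\le nA+n^2\eps^2/2 ,
\]
so $n\le2A/\eps^2$. A maximal such family gives the covering.

(ii) Fix a unit vector $h$ and apply (i) with $\eps=\sqrt\Lambda$. Follow $c$
until it first meets one of the balls, and mark the arc from that time to the
last visit to the same ball. Continue in this way with the remaining balls. At
most $N$ arcs are marked. Each marked arc $w$ can be closed by a segment of
length at most $2R$, whence
$\langle h,U(w)\rangle\le\sqrt\Lambda\,\ell(w)+4R\sqrt A$. Outside the marked
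arcs $|\varphi_h|\le\sqrt\Lambda$. Thus
$\langle h,U(c)\rangle\le\sqrt\Lambda\,\ell(c)+4NR\sqrt A$. \qed

\medskip
Next we compare $\Lambda$ with explicit quantities. The upper bound in (ii)
adapts the calibration proof of the isoperimetric inequality \cite{He}.

\begin{proposition}\label{prop:size}
(i) $\Lambda\le A/2$. If $\rho$ is the Gaussian measure with covariance
$\mathrm{diag}(\eps^2,\eps^2,1)$, then $\Lambda/A\to1/2$ as $\eps\to0$.

(ii) If $\rho$ is rotation invariant, then $\bar q/6\le\Lambda\le\bar q/2$,
where
\[
\bar q\equiv\sup_{r>0}q(r),\qquad
q(r)\equiv\frac{(\rho\otimes\rho)\{|y-z|\le r\}}{8\pi r}.
\]
\end{proposition}

PROOF. Let $c$ be closed and of unit speed.

(i) Since $\int\dot c=0$, formula \eqref{eq:g} gives
\[
\|U(c)\|^2\le A\iint(\dot c_t\cdot\dot c_{t'})_+
=\frac A2\iint|\dot c_t\cdot\dot c_{t'}|\le\frac A2\,\ell(c)^2 .
\]
In the Gaussian case let $f$ be the density of $N(0,2)$. Integrating first in
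the third coordinate we find $8\pi g(0,0,z)=2f(z)\log(1/\eps)+O(1)$ uniformly
in $z$, while $g=O(1)$ at any fixed positive distance from the third axis. Take
for $c$ a rectangle with two sides of length $a$ parallel to this axis and two
sides of length $a^2$. The short sides give a nonnegative contribution to
\eqref{eq:g}, so $\liminf\Lambda/A\ge f(a)/(2f(0)(1+a)^2)$. Let $a\to0$.

(ii) By Newton's theorem $g$ is radial and $-rg'(r)=q(r)$. The function $q$ is
continuous and tends to $0$ at the origin, because $A<\infty$. Hence $xg(x)$ is
the gradient of a $C^2$ function $F$ with Hessian $gI-q\,e\otimes e$, where
$e=x/|x|$. From $\iint\partial_t\partial_{t'}F(c_t-c_{t'})=0$ we obtain
\[
\|U(c)\|^2=\iint q(|c_t-c_{t'}|)\,(e\cdot\dot c_t)(e\cdot\dot c_{t'})\,dt\,dt',
\]
with $e$ the direction of $c_t-c_{t'}$. We may subtract
$\frac{\bar q}2\iint\dot c_t\cdot\dot c_{t'}=0$, and the matrix
$q\,e\otimes e-\frac{\bar q}2I$ has norm $\bar q/2$. This proves the upper
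bound. For a circle of radius $2r$, the monotonicity of $r\mapsto rq(r)$ gives
\[
\Lambda\ge\frac2\pi\int_0^{\pi/2}q(4r\sin t)\cos^2t\,dt
\ge\frac{q(r)}{2\pi}\int_{\arcsin(1/4)}^{\pi/2}\frac{\cos^2t}{\sin t}\,dt .
\]
The last integral equals $\log(4+\sqrt{15})-\sqrt{15}/4>\pi/3$. \qed

\medskip
For the density $|x|^{-5/2}1_{\{\eps<|x|<1\}}$, the constant $\bar q$ stays
bounded as $\eps\to0$, while $A\to\infty$. So $\Lambda/A$ can be arbitrarily
small.

\section{Exponential bound}\label{sec:exp}

We begin with an upper bound, under the assumption on the drift used
in~\cite{FG}.

\begin{theorem}\label{th:upper}
Let $X$ be a Brownian semimartingale such that, for some $M,C_b>0$,
\begin{equation}\label{eq:drift}
\E e^{\lambda V}\le Me^{C_b\lambda^2}\qquad\text{for all }\lambda\ge0 .
\end{equation}
Put $T_b\equiv(\sqrt T+\sqrt{2C_b})^2$. Then
\[
\limsup_{r\to\infty}\frac1r\log\PP(H\ge r)\le-\frac1{2T_b\Lambda}.
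\]
In particular $Z_\beta<\infty$ for all $\beta>-1/(2T_b\Lambda)$.
\end{theorem}

PROOF. Fix $\delta>0$. Let $\tau_0=0$, and let $\tau_i$ be the first time after
$\tau_{i-1}$ at which $|X_t-X_{\tau_{i-1}}|=\delta$, or $T$ if there is no such
time. Let $c$ be the polygon with vertices $X_{\tau_i}$, and put
$\bar X_t=X_{\tau_{i-1}}$ on $(\tau_{i-1},\tau_i]$. The Riemann sum
$\int\sigma(\bar X)dX$ differs from $U(c)$ by at most $\omega(\delta)\ell(c)$.
By Lemma~\ref{lem:open},
\begin{equation}\label{eq:polygon}
\|U(X)\|\le(\sqrt\Lambda+\omega(\delta))\,\ell(c)+\sqrt\Lambda\,\ell_*
+\omega(\delta)V+\Big\|\int_0^T(\sigma(X)-\sigma(\bar X))\,dW\Big\| .
\end{equation}

Let us estimate the tail of $\ell(c)$. Given $L$, put $n=\lceil L/\delta\rceil$
and $S=\sum_{i\le n}|W_{\tau_i}-W_{\tau_{i-1}}|$. Every side of $c$ except the
last has length $\delta$. So if $\ell(c)\ge L$, the first $n$ sides already
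have total length at least $L$, and $S+V\ge L$. Choose a finite set $E$ of unit
vectors with $\max_{e\in E}e\cdot x\ge(1-\eps)|x|$ for all $x$. For fixed
$e_1,\dots,e_n\in E$, the sum $\sum e_i\cdot(W_{\tau_i}-W_{\tau_{i-1}})$ is a
stochastic integral with bracket at most $T$. Therefore
\[
\PP(S\ge x)\le|E|^ne^{-(1-\eps)^2x^2/(2T)},\qquad
\PP(V\ge y)\le Me^{-y^2/(4C_b)},
\]
where the second bound follows from \eqref{eq:drift}. Take $x=L\sqrt{T/T_b}$
and $y=L-x$. Since $n=O(L)$ and $\eps$ is arbitrary,
\[
\limsup_{L\to\infty}L^{-2}\log\PP(\ell(c)\ge L)\le-1/(2T_b).
\]
By \eqref{eq:mart} and the bound on $V$, the last two terms of
\eqref{eq:polygon} exceed $\eps\sqrt r$ with probability at most
$C\exp(-\eps^2r/(C\omega(\delta)^2))$, where $C$ does not depend on $\delta$.
We conclude by letting $r\to\infty$, then $\delta\to0$, then $\eps\to0$. \qed

\begin{remark}\rm
Theorem~9 in the arXiv version of \cite{FG} gives the constant $1/(2AT)$ for
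all drifts satisfying \eqref{eq:drift}. A square is dropped there in the bound
on the drift part, and the range must in fact depend on $C_b$. Indeed, fix a
closed curve $c$ with $U(c)\ne0$. Let $b=0$ on $[0,T/2]$, and on $[T/2,T]$ let
$\int b$ run $m=\lfloor a|W^1_{T/2}|\rfloor$ times through $c$. Then
\eqref{eq:drift} holds. If $W$ oscillates little on $[T/2,T]$, an event
independent of $m$, then $\|\int\sigma(X)b\,dt\|\ge m\|U(c)\|/2$. Together with
\eqref{eq:mart} this shows that, for large $a$, $Z_\beta=\infty$ when
$\beta<-C/a^2$.
\end{remark}

\subsection{The exact value of $\gamma_c$}

\begin{theorem}\label{th:exact}
Let $X$ be a Brownian motion, a Brownian bridge, or a Brownian semimartingale
with bounded drift. Then
\[
\lim_{r\to\infty}\frac1r\log\PP(H\ge r)=-\gamma_c,\qquad
\gamma_c\equiv\frac1{2T\Lambda}.
\]
Consequently $Z_\beta$ is finite for $\beta>-\gamma_c$ and infinite for
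$\beta<-\gamma_c$.
\end{theorem}

PROOF. \emph{Upper bound.} A bounded drift satisfies \eqref{eq:drift} with
every $C_b>0$, so only the bridge needs an argument. On $[0,t]$ its law has
density at most $(T/(T-t))^{3/2}$ with respect to the Wiener measure. Split $U$
at time $T-L^{-2}$. For the Brownian motion, by \eqref{eq:mart}, the final
piece has norm larger than $C_0$ with probability at most
$2e^{-C_0^2L^2/(4A)}$. For the bridge the same holds up to a constant factor,
because the bridge is reversible and a Stratonovich integral changes sign under
time reversal. Taking $C_0$ large we obtain, for large $L$,
\begin{equation}\label{eq:bridge}
\PP(\|U(X)\|\ge L)\le CL^3\,\PP(\|U(W)\|\ge L-2C_0)+e^{-2\gamma_cL^2},
\end{equation}
which gives the upper bound for the bridge.

\emph{Lower bound.} Let $X$ be the Brownian motion or the bridge, and let $c$
be a closed curve starting at $0$. Let $f:[0,T]\to\R^3$ run $m$ times through
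$c$ at constant speed, and put $L=m\ell(c)$. By the Cameron--Martin formula,
\[
\PP(\|U(X)\|\ge x)=e^{-L^2/(2T)}\,
\E\big[e^{-G}\,1_{\{\|U(X+f)\|\ge x\}}\big],
\]
where $G=\int\dot f\cdot dX$ is centred Gaussian with variance $L^2/T$. We have
\[
U(X+f)=\int\sigma(X+f)\dot f\,dt+\int\sigma(X+f)\,dX .
\]
On the event $\{\sup|X|\le\delta\}$, which has probability $p>0$, the first
term is within $\omega(\delta)L$ of $mU(c)$. The second term is bounded in
$L^1$ uniformly in $m$. So there is $C$, independent of $m$, such that with
probability at least $p/2$
\[
\|U(X+f)\|\ge\Big(\frac{\|U(c)\|}{\ell(c)}-\omega(\delta)\Big)L-C
\qquad\text{and}\qquad G\le CL .
\]
Let $m\to\infty$, then $\delta\to0$, and optimize over $c$.

Finally, if the drift is bounded, $X$ is a Brownian motion under a measure
$\PP'$ whose density has moments of all orders. H\"older's inequality gives
$\PP'(H\ge r)\le C_\eps\PP(H\ge r)^{1-\eps}$ for every $\eps\in(0,1)$, and the
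lower bound follows. \qed

\section{The critical temperature}\label{sec:crit}

Multiplying $\rho$ by a constant, we assume in the proofs of this section that
$\Lambda=1$, so that $\gamma_c=1/(2T)$. We fix $a_0\in(0,1]$ with
$\omega(a_0)\le1/4$. Given a unit vector $h\in\cH$, the \emph{action} of a
curve is
\[
\cA(c)\equiv\ell(c)-\langle h,U(c)\rangle .
\]
It is additive under concatenation, nonnegative on closed curves, and at least
$-\ell_*$ on all curves. Constants denoted by $C$ never depend on $h$.

For a probability $Q$ on paths, $\Ent(Q)$ is its entropy relative to the Wiener
measure. We recall that
\begin{equation}\label{eq:gibbs}
\log\E e^{F(W)}\ge\E_QF-\Ent(Q),
\end{equation}
with equality when the density of $Q$ is proportional to $e^F$. By a theorem of
F\"ollmer \cite{Fo}, if $\Ent(Q)<\infty$ then under $Q$ the coordinate process
$X$ is a Brownian semimartingale whose drift satisfies
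\begin{equation}\label{eq:follmer}
\Ent(Q)=\frac12\,\E_Q\int_0^T|b_t|^2dt .
\end{equation}

\subsection{Needle-shaped cross sections}

By Proposition~\ref{prop:size}, the next theorem applies to all sufficiently
thin Gaussian needles.

\begin{theorem}\label{th:infinite}
Let $X$ be a Brownian motion. Assume that $\rho$ has a square integrable
density and that $\Lambda\ge0.49A$. Then there is $T_0>0$ such that
$Z_{-\gamma_c}=\infty$ for all $T<T_0$.
\end{theorem}

PROOF. We first show that there are arbitrarily long curves $f$ with
\begin{equation}\label{eq:excess}
\|U(f)\|\ge\ell(f)+a_0/8 .
\end{equation}
Let $c$ be closed and of unit speed, with $\|U(c)\|\ge(1-\eps)\ell(c)$, and put
$h=U(c)/\|U(c)\|$. The matrix $B=\ell(c)^{-1}\int\dot c\otimes\dot c$ has trace
one. Let $B_1$ be its largest eigenvalue and $e$ a corresponding unit
eigenvector. By \eqref{eq:g}, for all $x$ and $v$,
\[
\varphi_h(x)\cdot v\le\frac{A}{2\|U(c)\|}\int|\dot c\cdot v|
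\le q\sqrt{v\cdot Bv},\qquad q\equiv\frac A{2(1-\eps)} .
\]
Since $\sup|\varphi_h|\ge1-\eps$, we have $q^2B_1\ge(1-\eps)^2$. So the
component $\varphi_h^\perp$ orthogonal to $e$ satisfies
$|\varphi_h^\perp|^2\le q^2(1-B_1)\le q^2-(1-\eps)^2$. As $A/2<1.021$, for
small $\eps$ we get
\[
|\varphi_h|\le1.1,\qquad|\varphi_h^\perp|\le1/4 .
\]

Extend $c$ periodically. We claim that there is $\ell_1$, independent of $c$,
such that every arc $w$ of length $\ell_1$ contains a subarc of action at least
$a_0/4$. If $|\varphi_h|\le1/2$ at some point of $w$, take a subarc of length
$a_0$ through that point; on it $|\varphi_h|\le3/4$. Otherwise
$\varphi_h\cdot e$ has constant sign on $w$, say positive, and $w$ has diameter
at most $2NR$ by Lemma~\ref{lem:open}(i). Then
\[
\langle h,U(w)\rangle\le1.1\int(\dot w\cdot e)_++\ell_1/4
\le0.8\,\ell_1+1.1\,NR,
\]
and $w$ itself will do if $\ell_1$ is large. This proves the claim.

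Given $l\ge\ell_1$, delete such a subarc from each interval
$[2il,2il+\ell_1]$, $i\ge0$. The arcs left between them have lengths in
$[l,3l]$. The action of $c$ on $[0,t]$ is at most $\eps t+O(1)$, so the average
action of the first $n$ of these arcs is at most $2\eps l-a_0/4+O(1/n)$. If
$2\eps l<a_0/8$, one of them satisfies \eqref{eq:excess}.

Now we make the Brownian motion follow a curve $f$ of length $L$. Let $f$ start
at $0$ and have constant speed on $[0,T]$. Let $Q$ be the law of $f+Y$, where
$dY=-\tau^{-1}Y\,dt+dW$ and $Y_0=0$. The vector $Y_t$ is centred Gaussian with
covariance $v_tI$, $v_t\le\tau/2$, and $\E[e^{ik\cdot Y_t}Y_t]$ is parallel to
$k$. Hence
\begin{equation}\label{eq:OU}
\Ent(Q)\le\frac{L^2}{2T}+\frac{3T}{4\tau},\qquad
\E_QU=\int_0^Te^{-v_t|k|^2/2}\,\sigma(f_t)\dot f_t\,dt .
\end{equation}
Take $f$ as in \eqref{eq:excess} and $\tau=T/L$. Pointwise in $k$ we have
$|\E_QU-U(f)|\le T|k|^2/4$ and $|U(f)|\le L\le\|U(f)\|$. Pairing with
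$U(f)/\|U(f)\|$ gives
\[
\|\E_QU\|\ge L+\frac{a_0}8-\frac{A_2T}4,\qquad
A_2\equiv\int|k|^2d\nu=\tfrac12\|\rho\|_{L^2}^2 .
\]
By \eqref{eq:gibbs} and Jensen's inequality, for large $L$,
\[
\log Z_{-\gamma_c}\ge\frac{\|\E_QU\|^2}{2T}-\Ent(Q)
\ge L\Big(\frac{a_0}{8T}-\frac{A_2+3}4\Big).
\]
For small $T$ this tends to infinity with $L$. \qed

\subsection{Rough cross sections}

We now assume that there are $s\in(1/2,1)$, $C_\rho$ and $K_1\ge1$ such that
\begin{equation}\label{eq:rough}
C_\rho^{-1}|k|^{-s}\le|\hat\rho(k)|\le C_\rho|k|^{-s}
\qquad\text{for }|k|\ge K_1 .
\end{equation}
An example is the density $|x|^{s-3}e^{-|x|^2}$. One may add to it any finite
positive measure whose Fourier transform is $o(|k|^{-s})$. Note that
\eqref{eq:rough} implies $\omega(r)\le Cr^{s-1/2}$.

\begin{theorem}\label{th:finite}
Let $X$ be a Brownian motion or a Brownian bridge, and let $\rho$ satisfy
\eqref{eq:rough}. For every $T>0$ and every $\theta<2/(1+s)$,
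\[
\PP(H\ge r)\le\exp(-\gamma_cr-r^{\theta/2})\qquad\text{for all large }r .
\]
Consequently $Z_\beta<\infty$ if and only if $\beta\ge-\gamma_c$, and $H$ has
moments of all orders under $\mu_{-\gamma_c}$.
\end{theorem}

The reason is that an almost optimal path has to spend much of its time in a
very thin tube, and this confinement has an extra cost. We first deduce the
theorem from the following estimate for linear functionals of $U$.

\begin{lemma}\label{lem:linear}
Assume \eqref{eq:rough} and $\Lambda=1$, and let $1<\theta<2/(1+s)$. There is
$C$ such that
\[
\log\E e^{\langle\xi,U(W)\rangle}\le\frac T2\|\xi\|^2-\|\xi\|^\theta+C
\qquad\text{for all }\xi\in\cH .
\]
\end{lemma}

PROOF OF THEOREM~\ref{th:finite}. Let $1<\theta<2/(1+s)$. In view of
\eqref{eq:bridge}, and since $\theta$ can be increased slightly, it suffices to
prove that for large $L$
\begin{equation}\label{eq:goal}
\mathcal E\equiv-\log\PP(\|U(W)\|\ge L)\ge\frac{L^2}{2T}+\frac{L^\theta}C .
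\end{equation}
We may assume $\mathcal E\le L^2/T$. Let $Q$ be the Wiener measure conditioned
on $\|U\|\ge L$. Its entropy is $\mathcal E$, so its drift satisfies
$\E_Q\int|b|^2\le CL^2$.

We approximate $U$ by Maurey's empirical method \cite{Pis}. Let
$m=\lceil L\rceil$, and let $t_1,\dots,t_m$ be uniform on $[0,T]$ and
independent of each other and of $X$; the symbol $\E_Q$ includes the average
over them. Fix $N\ge1$ with $N(s-1/2)\ge1$. Let
$z_i=(x_i,y_i)\in\mathbb{Z}^6$ be a lattice point nearest to
$L^N(X_{t_i},b_{t_i})$, and put
\[
\xi=\xi(z)\equiv\frac Tm\sum_{i=1}^m\sigma(L^{-N}x_i)\,L^{-N}y_i .
\]
The martingale part of $U$ under $Q$ has second moment $2AT$. Sampling the
drift part produces a mean square error of at most $(AT/m)\E_Q\int|b|^2$, and
rounding produces a bounded mean square error. Thus
\begin{equation}\label{eq:maurey}
\E_Q\|U-\xi\|^2\le CL .
\end{equation}
Let $\pi$ be the probability on $(\mathbb{Z}^6)^m$ proportional to
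$\prod_i(1+|z_i|)^{-7}$. Since $\E_Q|z_i|\le CL^{N+1}$, we have
$\E_Q\log\pi(z)\ge-CL\log L$. By Lemma~\ref{lem:linear} the functional
\[
F\equiv\sum_{z'}\pi(z')\exp\Big(\frac{\langle\xi(z'),U\rangle}T
-\frac{\|\xi(z')\|^2}{2T}+\frac{\|\xi(z')\|^\theta}{T^\theta}\Big)
\]
has Wiener expectation at most $e^C$. So $\E_Q\log F\le\mathcal E+C$ by
\eqref{eq:gibbs}. Keeping only the term $z'=z$, we find
\[
\mathcal E\ge\E_Q\Big[\frac{\|U\|^2-\|U-\xi\|^2}{2T}
+\frac{\|\xi\|^\theta}{T^\theta}\Big]-CL\log L .
\]
Under $Q$ we have $\|U\|\ge L$, and $\E_Q\|\xi\|\ge L-C\sqrt L$ by
\eqref{eq:maurey}. This proves \eqref{eq:goal}. \qed

\medskip
To prove Lemma~\ref{lem:linear} we need a description of almost optimal curves.
Fix a unit vector $h$, and let $u(x)\in[-\ell_*,0]$ be the infimum of the
action over curves that end at $x$. The \emph{defect} of a curve $c$ from $x$
to $y$ is
\[
\cD(c)\equiv\cA(c)+u(x)-u(y).
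\]
It is nonnegative and additive, it equals $\cA$ on closed curves, and
$|\cD-\cA|\le\ell_*$. For $0<D<1$ we call a curve $\Gamma$
\emph{$D$-efficient} if
\[
\ell(\Gamma)\ge1/D\qquad\text{and}\qquad\cD(\Gamma)\le D\,\ell(\Gamma).
\]

\begin{lemma}\label{lem:tube}
Assume \eqref{eq:rough} and $\Lambda=1$. Let $0<\alpha<1/(2s)$, $\eps>0$ and
$\kappa\equiv1/(4\sqrt A)$. For all sufficiently small $D$, uniformly in $h$,
there is a Borel set $\cN\subset\R^3$ which contains at least a fraction
$\kappa$ of the length of every $D$-efficient curve, and at most a fraction
$\eps$ of the volume of every ball of radius $D^\alpha$.
\end{lemma}

PROOF OF LEMMA~\ref{lem:linear}. Write $\xi=\lambda h$ with $\|h\|=1$ and
$\lambda\ge0$, and let $\Phi=\log\E e^{\lambda\langle h,U\rangle}$. Since
$0\le\Phi\le AT\lambda^2/2$, it is enough to rule out
$\Phi>T\lambda^2/2-\lambda^\theta$ for large $\lambda$. Let $Q$ have density
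proportional to $e^{\lambda\langle h,U\rangle}$. By \eqref{eq:gibbs} and
\eqref{eq:follmer},
\[
\Phi=\E_Q\int_0^T\Big(\lambda\varphi_h(X_t)\cdot b_t-\frac12|b_t|^2\Big)dt .
\]
As $\Phi\ge0$, it follows that $\E_Q\int|b|^2\le C\lambda^2$.

We split the drift into its current and osmotic parts, as in \cite{Fo}. Let
$\eta$ be the centred Gaussian density with covariance $\lambda^{-2N}I$, where
$N(s-1/2)\ge2$. Put
\[
n_t(x)=\E_Q\,\eta(x-X_t),\qquad j_t(x)=\E_Q[b_t\,\eta(x-X_t)],\qquad
v_t=\frac{j_t}{n_t}-\frac{\nabla n_t}{2n_t},
\]
and $I_t=\int|\nabla n_t|^2/n_t\le3\lambda^{2N}$. By It\^o's formula
$\partial_tn+\dive(nv)=0$. By the Cauchy--Schwarz inequality
\[
\E_Q\int_0^T|b|^2\ge\iint\frac{|j|^2}n
=\iint|v|^2n+\frac14\int_0^TI_t\,dt+\iint v\cdot\nabla n .
\]
The last term equals $\int n_T\log n_T-\int n_0\log n_0$. (The integration by
parts is legitimate because $n_t$ has bounded second moments and $\log n_t$
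grows at most quadratically.) It is at least $-C\log\lambda$, because
$n_0\le\lambda^{3N}$ and $n_T$ has second moment at most $C\lambda^2$. Moreover
$|\varphi_h*\eta-\varphi_h|\le C\lambda^{-2}$ and $\dive\varphi_h=0$, so
\[
\lambda\,\E_Q\int_0^T\varphi_h(X)\cdot b\le\lambda\iint\varphi_h\cdot j+C
=\lambda\iint\varphi_h\cdot v\,n+C .
\]

Since $\iint|v|^2n<\infty$, the superposition principle for the continuity
equation \cite[Theorem~8.2.1]{AGS} provides a random curve
$(\Gamma_t)_{t\in[0,T]}$ such that $\Gamma_t$ has density $n_t$ and
$\dot\Gamma_t=v_t(\Gamma_t)$ for a.e.\ $t$. For every curve,
\[
\lambda\langle h,U(\Gamma)\rangle-\frac12\int_0^T|\dot\Gamma|^2
=\frac{T\lambda^2}2-\lambda\cA(\Gamma)
-\frac12\int_0^T(|\dot\Gamma|-\lambda)^2 .
\]
So if $\Phi>T\lambda^2/2-\lambda^\theta$ and $\lambda$ is large, then
\begin{equation}\label{eq:budget}
\E\Big[\lambda\cD(\Gamma)+\frac12\int_0^T(|\dot\Gamma|-\lambda)^2\Big]
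+\frac18\int_0^TI_t\,dt
\le\lambda^\theta+\lambda\ell_*+C\log\lambda\le2\lambda^\theta .
\end{equation}
With probability at least $1/2$ the bracket is at most $4\lambda^\theta$. On
this event $\ell(\Gamma)\ge\lambda T/2$ and
$\int|\dot\Gamma|^2\le4\lambda^2T$, and $\Gamma$ is $D$-efficient for
$D=8\lambda^{\theta-2}/T$.

Choose $\alpha<1/(2s)$ with $\theta<2\alpha(2-\theta)$, which is possible
because $\theta<2/(1+s)$. Let $\cN$ be given by Lemma~\ref{lem:tube} with
$\eps=\kappa^2/128$. On the above event, by the Cauchy--Schwarz inequality,
$\Gamma$ spends a time at least $\kappa^2T/16$ in $\cN$. Therefore
\[
\int_0^Tn_t(\cN)\,dt\ge\kappa^2T/32 .
\]
On the other hand
$\|\sqrt{n_t}(\cdot+y)-\sqrt{n_t}\|_{L^2}^2\le|y|^2I_t/4$, so that
$n_t(\cN)\le2n_t(\cN+y)+|y|^2I_t/2$. Averaging over $|y|\le D^\alpha$ and using
\eqref{eq:budget},
\[
\int_0^Tn_t(\cN)\,dt\le2\eps T+8D^{2\alpha}\lambda^\theta
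\le\kappa^2T/64+C\lambda^{\theta-2\alpha(2-\theta)} .
\]
The two bounds are incompatible for large $\lambda$. \qed

\medskip
It remains to prove the deterministic lemma. An efficient curve which almost
meets itself yields a loop of small defect. Every efficient curve must
concentrate near this loop, which forces a still closer self-approach, and so
on.

\medskip
PROOF OF LEMMA~\ref{lem:tube}. We may assume that a $D$-efficient curve
$\Gamma$ exists. Curves and their arcs have unit speed unless they are defined
by a formula. Expanding the squares and using Lemma~\ref{lem:open}, we have for
closed $c$ and for $D$-efficient $\Gamma$
\begin{equation}\label{eq:gap}
\Big\|\frac{U(c)}{\ell(c)}-h\Big\|^2\le\frac{2\cD(c)}{\ell(c)},\qquad
\Big\|\frac{U(\Gamma)}{\ell(\Gamma)}-h\Big\|^2\le CD .
\end{equation}

\emph{Step 1: short arcs and the regularity of $h$.} Let $w$ be an arc of
length at most $a_0$, with chord $\bar w$. Then
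$\|U(w)-U(\bar w)\|\le2\omega(a_0)\ell(w)\le\ell(w)/2$, and so
$\cD(w)\ge\cA(w)-\cA(\bar w)\ge\ell(w)/2-\ell(\bar w)$. Consequently, for every
curve $w$,
\begin{equation}\label{eq:chord}
|w_t-w_{t'}|\ge|t-t'|/2-\cD(w)\qquad\text{if }|t-t'|\le a_0 .
\end{equation}

Let $K$ range over $1,2,4,\dots$. Denote by $\|\cdot\|_K$ the norm of $\cH$
restricted to $K/2<|k|\le K$, or to $|k|\le1$ if $K=1$. Suppose that a path $w$
satisfies $|w_t-w_{t'}|\ge|t-t'|/4-\delta$ on an interval of length $a\le a_0$,
and let $F$ be a vector function with $|F|\le1$. Then
\begin{equation}\label{eq:shell}
\Big\|\int\sigma(w_t)F_t\,dt\Big\|_K^2\le CaK^{-2s}(1+\delta K).
\end{equation}
This is trivial for $K=1$. For $K\ge2$ we have
$d\nu\le CK^{-2-2s}e^{-|k|^2/K^2}dk$ on the shell. Dropping $p_k$ and
integrating over all $k$, we bound the left side by
$CK^{1-2s}\iint e^{-K^2|w_t-w_{t'}|^2/4}dt\,dt'$, and the double integral is at
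most $Ca(\delta+1/K)$.

Cut $\Gamma$ into arcs with lengths in $[a_0/2,a_0]$ and apply \eqref{eq:chord}
and \eqref{eq:shell} to each of them. Their defects add up to at most
$D\ell(\Gamma)$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:long}
\Big\|\int\sigma(\Gamma_t)F_t\,dt\Big\|_K^2\le C\ell(\Gamma)^2K^{-2s}(1+DK)
\qquad\text{if }|F|\le1 .
\end{equation}
Since $2s>1$, it follows from \eqref{eq:gap} that
\begin{equation}\label{eq:reg}
\sum_{K'\ge K}\|h\|_{K'}^2\le C(K^{-2s}+D).
\end{equation}

\emph{Step 2: closing an arc.} Put $p\equiv(2+4s)/3$. Since $s<1$, we have
$p>2s$. Let $r$ be small and $D\le r^{2s}$. Let $w$ be an arc with
$\cD(w)\le r$ whose domain contains $[t_1,t_2+a_0]$, where $t_2-t_1\ge a_0$ and
$|w_{t_2}-w_{t_1}|\le4r$. We claim that there is a closed curve $c$ with
\begin{equation}\label{eq:close}
a_0/2\le\ell(c)\le2\ell(w),\qquad\cD(c)\le2\cD(w)+Cr^p .
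\end{equation}

Put $v=w_{t_2}-w_{t_1}$ and $a=r^{4(1-s)/3}$, so that $16r\le a\le a_0/2$. Let
$\chi(t)=(1-|t-t_2|/a)_+$ and $w^z=w+z\chi v$ for $|z|\le1$. Take for $c$ the
restriction of $w^{-1}$ to $[t_1,t_2]$. It is closed and has the required
length. As defects are nonnegative and additive,
\[
\cD(c)\le\cD(w^{1})+\cD(w^{-1})
=2\cD(w)+\big[\ell(w^1)+\ell(w^{-1})-2\ell(w)\big]-\langle h,S\rangle,
\]
where $S=U(w^1)+U(w^{-1})-2U(w)$. The bracket is at most
$\int|\dot\chi v|^2\le Cr^2/a$.

Only the interval $|t-t_2|\le a$ contributes to $S$. On it, \eqref{eq:shell}
applies to every $w^z$ with $\delta=r$. Hence
$\sum_{K>1/r}\|S\|_K^2\le Car^{2s}$, and by \eqref{eq:reg} these shells
contribute at most $C\sqrt a\,r^{2s}$ to $|\langle h,S\rangle|$. For $K\le1/r$
we write $S=\int_{-1}^1(1-|z|)\,\partial_z^2U(w^z)\,dz$, where
\[
\partial_z^2U(w^z)=-(k\cdot v)^2\int\sigma(w^z)\chi^2\dot w^z\,dt
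+2i(k\cdot v)\int\sigma(w^z)\chi\dot\chi v\,dt .
\]
Thus $\|S\|_K\le C\sqrt a\,K^{-s}(K^2r^2+Kr^2/a)$, while $\|h\|_K\le CK^{-s}$
by \eqref{eq:reg}. Since $1<2s<2$, the sum of the products over $K\le1/r$ is at
most $C\sqrt a\,(r^{2s}+r^2/a)$. Finally $r^2/a=\sqrt a\,r^{2s}=r^p$, and
\eqref{eq:close} follows.

\emph{Step 3: concentration near a loop.} There is a constant $\eps_0>0$ with
the following property. Let $r\le1$, and let $c$ be a closed curve of length
$\ell\ge a_0/2$ such that
\begin{equation}\label{eq:cond}
\cD(c)+\ell D\le\eps_0r^{2s},\qquad\ell r^2\le\eps_0 .
\end{equation}
Then every $D$-efficient curve $\Gamma$ has at least a fraction $\kappa$ of its
length in the $r$-neighbourhood $\cN_r(c)$ of $c$.

Indeed, by \eqref{eq:reg} there is a constant $K_0$ such that
$h_0=h1_{\{|k|\le K_0\}}$ satisfies $\|h_0\|^2\ge3/4$ for small $D$. Let
$\zeta$ be a smooth function with values in $[0,1]$, equal to $1$ on $c$,
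supported in $\cN_r(c)$, and with $|\nabla^j\zeta|\le Cr^{-j}$ for $j\le2$. Put
$\psi=\zeta\varphi_{h_0}$. By \eqref{eq:gap}, if $\eps_0$ is small,
\[
\frac1\ell\int_c\psi\cdot dx=\frac{\langle h_0,U(c)\rangle}\ell\ge\frac12 .
\]
The field $\varphi_{h_0}$ has bounded derivatives, and $\cN_r(c)$ has volume at
most $C\ell r^2$. By interpolation between $L^2$ and $H^2$,
\[
\|\psi\|_{L^1}\le C\ell r^2,\qquad\|\psi\|_{H^{1+s}}^2\le C\ell r^{-2s}.
\]
Split $\hat\psi(k)=\int e^{ik\cdot x}\psi\,dx$ into its part on $|k|\le K_1$
and the transverse and longitudinal components of the rest. This gives
\[
\psi=\psi_0+\varphi_{h'}+\nabla\phi,\qquad
h'=1_{\{|k|>K_1\}}\,2|k|^2\hat\psi/|\hat\rho|^2 .
\]
Here $\sup|\psi_0|\le C\ell r^2$ and
$\sup|\phi|\le C\int_{|k|>K_1}|\hat\psi|/|k|\le C\|\psi\|_{H^{1+s}}$. The lower
bound in \eqref{eq:rough} gives $\|h'\|\le C\|\psi\|_{H^{1+s}}$. By
\eqref{eq:gap} and $\ell(\Gamma)\ge1/D$,
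\[
\Big|\frac1\ell\int_c\psi\cdot dx-\frac1{\ell(\Gamma)}\int_\Gamma\psi\cdot dx\Big|
\le C\ell r^2+C\sqrt{\ell r^{-2s}}\sqrt{\cD(c)/\ell+D}\le C\sqrt{\eps_0}.
\]
For small $\eps_0$ we get $\int_\Gamma\psi\cdot dx\ge\ell(\Gamma)/4$. The
property follows since $|\psi|\le\sqrt A$.

\emph{Step 4: iteration.} Fix $\alpha'\in(\alpha,1/(2s))$ and $q\in(1,p/(2s))$,
and put
\[
r_*=D^{\alpha'},\qquad r_j=\max(r_0^{q^j},r_*),\qquad l_j=C_1^{j+1}r_0^{-2}.
\]
We shall choose first $C_1$ large, then $r_0$ small, then $D$ small, in
particular so that $r_*<r_0$. The first index $J$ with $r_J=r_*$ is
$O(\log\log(1/D))$. So for $j\le J$ the numbers $l_j$ are bounded by a fixed
power of $\log(1/D)$. In particular, as $D\to0$,
\begin{equation}\label{eq:small}
l_jD=o(r_*^{2s}),\qquad l_jr_*^2=o(D^{2\alpha}).
\end{equation}
We prove by induction on $j\le J$ that at least a fraction $\kappa$ of the
length of $\Gamma$ lies in a union of at most $l_j/r_j$ balls of radius $2r_j$.

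For small $D$ we have $\langle h,U(\Gamma)\rangle\ge3\ell(\Gamma)/4$, so a
fraction $\kappa$ of $\Gamma$ lies in $\{|\varphi_h|\ge1/2\}$. By
Lemma~\ref{lem:open}(i) this set is covered by $Cr_0^{-3}$ balls of radius
$2r_0$. This is the case $j=0$.

Assume the statement for some $j<J$. Cut $\Gamma$ into arcs of equal length
$l\in[50l_j/\kappa,100l_j/\kappa]$, which is possible by \eqref{eq:small}. A
proportion at least $\kappa/2$ of them have length at least $\kappa l/2$ inside
the union of the balls. A proportion at most $\kappa/4$ have defect larger than
$4Dl/\kappa$. So we can choose an arc $w$ of the first kind with
$\cD(w)\le Cl_jD\le r_j$. After discarding its final portion of length $a_0$, a
length at least $\kappa l/4$ remains inside the union. Some ball therefore
contains more than $10r_j$ of it. If all the visits to this ball were within
time $a_0$ of each other, then by \eqref{eq:chord} they would be within time
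$10r_j$, which is impossible. Hence Step~2 applies, and gives a closed curve
$c$ with
\[
a_0/2\le\ell(c)\le Cl_j,\qquad\cD(c)\le C(r_j^p+l_jD),
\]
where $C$ does not depend on $C_1$ or $r_0$. We have
\[
r_j^p\le r_0^{\,p-2sq}\,r_{j+1}^{2s},\qquad
l_jr_{j+1}^2\le\big(C_1r_0^{2(q-1)}\big)^{j+1}+l_jr_*^2 .
\]
Together with \eqref{eq:small}, this shows that \eqref{eq:cond} holds with
$r=r_{j+1}$ when $r_0$ and $D$ are small. By Step~3, $\cN_{r_{j+1}}(c)$ contains
a fraction $\kappa$ of every $D$-efficient curve. It is covered by
$Cl_j/r_{j+1}$ balls of radius $2r_{j+1}$. Choosing $C_1\ge C$ completes the
induction.

Let $c$ be the loop obtained at the last step, and $\cN=\cN_{r_*}(c)$. It
remains to bound the volume of $\cN$ in a ball of radius $R=D^\alpha\ge r_*$.
Cut $c$ into at most $Cl_J$ arcs of length at most $a_0$. Since
$\cD(c)\le r_*$, by \eqref{eq:chord} each of them meets the concentric ball of
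radius $2R$ only within a subarc of length at most $10R$. So $\cN$ occupies a
fraction at most $Cl_Jr_*^2/R^2$ of the ball, and this tends to $0$ by
\eqref{eq:small}. \qed

\begin{remark}\rm
For the Brownian motion, the bound of Theorem~\ref{th:finite} fails if
$\theta>2/(1+s)$. To see this, let $\Lambda=1$. Averaging over the arcs of an
almost optimal loop, extended periodically, we find a curve $f$ of length $L$
with $\|U(f)\|\ge L-1$. It is $D$-efficient for $h=U(f)/\|U(f)\|$ and
$D=(1+\ell_*)/L$. Use \eqref{eq:OU} with $\tau=L^{-2/(1+s)}$, and write
$1-e^{-v_t|k|^2/2}=\frac12\int_0^{\tau/2}1_{\{v<v_t\}}|k|^2e^{-v|k|^2/2}dv$.
Then \eqref{eq:long} gives
\[
|\langle h,\E_QU-U(f)\rangle|
\le CL\sum_KK^{-2s}(1+K/L)\min(1,\tau K^2)\le CL\tau^s .
\]
By \eqref{eq:gibbs}, $\log\E e^{L\|U\|/T}\ge L^2/(2T)-CL^{2/(1+s)}$. The tail
bound with $2/(1+s)<\theta<2$ would give instead
$\log\E e^{L\|U\|/T}\le L^2/(2T)-L^\theta/C$ for large $L$.
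\end{remark}

\section{Further comments}

\paragraph{The modified energy.}
In \cite{FG} a second energy $\tilde H$ is defined by the Stratonovich integral
without the projection $p_k$, and it is shown that
$0\le\tilde H-H\le C|X_T-X_0|$. In all the cases above $X_T$ has a Gaussian
tail. So for any $\gamma$ there is $C'$ such that, for large $r$,
\[
\PP(H\ge r)\le\PP(\tilde H\ge r)\le\PP(H\ge r-C'\sqrt r)+e^{-\gamma r}.
\]
Theorems \ref{th:upper}, \ref{th:exact}, \ref{th:infinite} and \ref{th:finite}
therefore hold for $\tilde H$ as well.

\paragraph{Several filaments.}
For $N$ independent Brownian motions with given starting points, the energy
considered in \cite{FG} is $H_N=\|\sum_nU(X^{(n)})\|^2$. Its critical inverse
temperature is exactly $-\gamma_c/N$. Finiteness above this value follows from
$H_N\le N\sum_n\|U(X^{(n)})\|^2$ and independence. For the converse, in the
proof of Theorem~\ref{th:exact} shift each filament by a path which goes to the
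origin and then runs $m$ times through the same loop $c$. To leading order this
produces the energy $N^2m^2\|U(c)\|^2$ at the cost $Nm^2\ell(c)^2/(2T)$.

\paragraph{Open questions.}
We have not identified the optimal loops. For rotation invariant $\rho$, circles
are optimal up to a factor $3$ by Proposition~\ref{prop:size}. If they are
exactly optimal, then $\Lambda$ reduces to a maximum over the radius. We have
also left the single value $\beta=-\gamma_c$ undecided outside the cases of
Section~\ref{sec:crit}, for instance for the isotropic Gaussian cross section.
The divergence in Theorem~\ref{th:infinite} comes from the free ends of the
filament, and we do not know whether $Z_{-\gamma_c}$ can be infinite for the
Brownian bridge.

\end{document}
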